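\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\twr}{twr}

\begin{document}
\title{Tower-type bounds for the size-Ramsey numbers\\ of relaxed $\ell$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $\ell<k$ and put $r=2\ell-k$. Ji and Ma showed that, for $r\ge2$, a $k$-uniform relaxed $\ell$-tree on $n$ vertices can have size-Ramsey number at least $2^{cn^{1-1/r}}$. We show that the largest possible value is a tower whose height differs from $r$ by at most one. For $r\ge4$ we construct relaxed $\ell$-trees of bounded depth with size-Ramsey number at least $\twr_{r-1}(n^c)$. For $r\ge1$ we prove that every relaxed $\ell$-tree of depth $D$ has size-Ramsey number at most $\twr_r((2^Dn)^C)$, and hence at most $\twr_{r+1}(O(n))$. In the boundary case $k=2\ell-1$ of Fox's question, this gives a polynomial bound for all trees of logarithmic depth.
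\end{abstract}

\section{Introduction}

Let $\mathcal G$ be a $k$-uniform hypergraph, or $k$-graph. Its \emph{Ramsey number} $R_k(\mathcal G)$ is the least number of vertices, and its \emph{size-Ramsey number} $\widehat R_k(\mathcal G)$ the least number of edges, of a $k$-graph all of whose red-blue edge-colorings contain a monochromatic $\mathcal G$. A host with $m$ edges has at most $km$ non-isolated vertices, so
\begin{equation}\label{eq:size}
R_k(\mathcal G)/k\le \widehat R_k(\mathcal G)\le R_k(\mathcal G)^k,
\end{equation}
where the first inequality assumes that $\mathcal G$ has no isolated vertices. We write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

Size-Ramsey numbers were introduced by Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}. Their study for hypergraphs is due to Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR}, who considered the following class. We add a parameter that measures how many rounds are needed to build a member of it.

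\begin{definition}
Let $1\le\ell<k$. A $k$-graph is a \emph{relaxed $\ell$-tree} if its edges can be listed so that each has at most $\ell$ vertices in the union of its predecessors. Isolated vertices are allowed. Its \emph{depth} is the least $D$ for which the edges can be partitioned into \emph{layers} $E_1,\dots,E_D$ so that every $e\in E_i$ has $k-\ell$ vertices lying in no other edge of $E_1\cup\dots\cup E_i$.
\end{definition}

Every $k$-graph with such layers is a relaxed $\ell$-tree. Conversely, using one edge per layer shows that an $n$-vertex relaxed $\ell$-tree has depth at most $n$. Those of depth one are the \emph{generalized hedgehogs}.

If the old vertices of each edge must lie in a single earlier edge, then the size-Ramsey number is $O(n^{\ell+1})$ by~\cite{DLMR}. The same paper records Fox's question of whether a polynomial bound holds for all relaxed $\ell$-trees. Ji and Ma~\cite{JM} proved that it does when $k\ge2\ell$, and that it fails when $k\le 2\ell-2$.

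\begin{theorem}[Ji and Ma~\cite{JM}]\label{thm:JM}
Let $\ell<k$ and $r=2\ell-k\ge2$. There is $c>0$ such that, for all large $n$, some $n$-vertex $k$-uniform relaxed $\ell$-tree $\mathcal T$ has $\widehat R_k(\mathcal T)\ge2^{cn^{1-1/r}}$.
\end{theorem}

Our main result replaces the single exponential by a tower.

\begin{theorem}\label{thm:lower}
Let $\ell<k$ and $r=2\ell-k\ge4$. There are $c,D>0$, depending only on $k$ and $\ell$, such that for all large $n$ some $n$-vertex $k$-uniform relaxed $\ell$-tree $\mathcal T$ of depth at most $D$ has
\[
\widehat R_k(\mathcal T)\ge \twr_{r-1}(n^c).
\]
\end{theorem}

The height in Theorem~\ref{thm:lower} is close to the truth, however large $k$ is compared with $r$.

\begin{theorem}\label{thm:upper}
Let $\ell<k$ and $r=2\ell-k\ge1$. There is $C=C(k,\ell)$ such that every $n$-vertex $k$-uniform relaxed $\ell$-tree $\mathcal T$ of depth at most $D$ satisfies
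\[
R_k(\mathcal T),\ \widehat R_k(\mathcal T)\le\twr_r\bigl((2^Dn)^C\bigr).
\]
In particular, both numbers are at most $\twr_{r+1}(2Cn)$, whatever the depth.
\end{theorem}

Thus for $r\ge2$ the extremal tower height lies between $r-1$ and $r+1$, and for trees of depth $O(\log n)$ it lies between $r-1$ and $r$. For such trees Theorem~\ref{thm:upper} also shows that Theorem~\ref{thm:JM} has the correct form $2^{n^{\Theta(1)}}$ when $r=2$, and that Fox's question has a positive answer when $r=1$.

Earlier superpolynomial lower bounds come from hedgehogs, beginning with Kostochka and R\"odl~\cite{KR} and Conlon, Fox and R\"odl~\cite{CFR}. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} obtained towers for hedgehogs with many colors. With two colors, a hedgehog bound follows from any $K_s^{(r)}$-free $r$-graph, with $s$ fixed, in which all large sets contain $K_\ell^{(r)}$: color a $k$-set according to whether it contains a $K_\ell^{(r)}$. Finding such $r$-graphs is the hypergraph Erd\H os--Rogers problem. For $\ell=r+1$, Du, Hu, Liu and Wang~\cite{DHLW}, following Mubayi and Suk~\cite{MS}, reached height $r-1$. \emph{The case $k=\ell+1$ of Theorem~\ref{thm:lower} therefore follows from their work.} For general $\ell$, the best constructions we know of are the single-exponential one of Dudek and Mubayi~\cite{DM} and, for $r=4$, that of Lin and Niu~\cite{LN}, which is well short of double exponential. Our proof bypasses the Erd\H os--Rogers problem in uniformity four and above by using trees of depth greater than one.

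On the other side, the bound for complete hypergraphs gives $\twr_k(O(n))$. Conlon, Fox and R\"odl~\cite{CFR} proved height $r$ for the standard hedgehog with $k=\ell+1$, and Dubroff et al.~\cite{DGHY} proved a polynomial bound for the standard hedgehog with $r=1$. For $(k,\ell)=(3,2)$, Allen, Boyadzhiyska and Pavez-Sign\'e~\cite{ABP} obtained $n^{O(D)}$, which Theorem~\ref{thm:upper} lowers to $2^{O(D)}n^{O(1)}$.

The lower bound is a version of the Erd\H os--Hajnal stepping-up construction~\cite{EHR} that raises $r$ by one and keeps $k-\ell$ fixed. As in other versions (see~\cite{DGHY,HNWY}), a large set of binary strings contains either a long comb or a full binary tree. In our coloring, a full binary tree contains an $\ell$-set with no red extension and an $\ell$-set with no blue extension. We do not look for such sets in a comb. Instead we show that a bounded number of rounds of monochromatic extensions forces the comb to grow large side branches. Repeating this inside the branches produces a full binary tree.

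For the upper bound, the Erd\H os--Rado argument~\cite{ER} reduces the problem to an ordered version of the case $r=1$. There we combine the vertex dichotomy of~\cite{CFR} with the deletion lemma of~\cite{JM}, iterated as in~\cite{ABP}. Giving each edge its own extension threshold makes each layer cost only a constant factor.

Section~2 proves Theorem~\ref{thm:lower}, Section~3 proves Theorem~\ref{thm:upper}, and Section~4 lists what remains open.

\section{Proof of Theorem \ref{thm:lower}}

In this section $d\ge1$ is fixed and $r\ge3$ varies, with $\ell=d+r$ and $k=2d+r$. An \emph{$r$-ranking} of a finite linearly ordered set $V$ is a map $\rho:\binom V\ell\to\{0,1,2,\dots\}$. We shall color a $k$-set by the parity of the largest rank of its $\ell$-subsets. The next definition keeps only as much of a monochromatic embedding as survives the induction on $r$.

\begin{definition}
Let $\varepsilon\in\{0,1\}$. An \emph{$(m,D)$-cascade of parity $\varepsilon$} for $\rho$ is a sequence $S_0\subseteq\dots\subseteq S_D\subseteq V$ with $|S_0|\ge m$ and the following property. Whenever $0\le i<D$, $A\in\binom{S_i}{\ell}$ and $F\subseteq V\setminus A$ has $|F|\le m$, there are an $\ell$-set $B\subseteq V$ and an $r$-set $X\subseteq A\cap B$ such that
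\begin{itemize}
\item[\textup{(C1)}] $\rho(B)\ge\rho(A)$ and $\rho(B)\equiv\varepsilon\pmod 2$;
\item[\textup{(C2)}] every $y\in B$ with $\min X\le y\le\max X$ lies in $S_{i+1}\setminus F$.
\end{itemize}
The ranking is \emph{$(m,D)$-resistant} if it has no $(m,D)$-cascade of either parity.
\end{definition}

Call an $\ell$-set $A$ \emph{$\varepsilon$-dead} if no $\ell$-set $B$ with $|A\cap B|\ge r$ satisfies (C1). In a cascade of parity $\varepsilon$, the set $S_{D-1}$ contains no $\varepsilon$-dead set.

\begin{lemma}\label{lem:transfer}
Let $m\ge\ell$ and $D\ge1$, and suppose that $V$ has an $(m,D)$-resistant $r$-ranking. Then there is a $k$-uniform relaxed $\ell$-tree $\mathcal H$ of depth at most $D$, with no isolated vertices and at most $m^{(\ell+2)^D}$ vertices, such that $R_k(\mathcal H)>|V|$.
\end{lemma}

\begin{proof}
Start from a set $W_0$ of $m$ vertices. For $0\le i<D$ and each $A\in\binom{W_i}\ell$, add $m+1$ edges, each consisting of $A$ and $d$ new vertices of its own. Let $W_{i+1}$ be the vertex set after this round. The rounds are the layers of a relaxed $\ell$-tree $\mathcal H$. As $|W_i|\ge m>d$, we have
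\[
|W_{i+1}|\le|W_i|+d(m+1)|W_i|^\ell\le|W_i|^{\ell+2}.
\]

Let $\rho$ be the resistant ranking, and color $Q\in\binom Vk$ by the parity of $\max\{\rho(B):B\in\binom Q\ell\}$. Suppose that $\mathcal H$ has a copy in color $\varepsilon$, and let $S_i$ be the image of $W_i$. Given $i,A,F$ as in the definition, one of the $m+1$ edges $Q$ built on $A$ in round $i$ lies in $S_{i+1}\setminus F$. Take $B\in\binom Q\ell$ of largest rank. Then $|A\cap B|\ge2\ell-k=r$, and (C1) and (C2) hold for any $r$-set $X\subseteq A\cap B$. So the $S_i$ form a cascade, a contradiction.
\end{proof}

The induction starts from a theorem of Dudek and Mubayi~\cite{DM}: for every $\ell\ge3$ there is $C$ such that, for all large $M$, some $K^{(3)}_{\ell+1}$-free $3$-graph on $M$ vertices has a copy of $K^{(3)}_\ell$ in every set of at least $C\log M$ vertices.

\begin{lemma}\label{lem:base}
There are $a>0$ and $s\in\mathbb N$, depending only on $d$, such that for all large $t$ the set $[M]$, where $M=\lfloor2^{at}\rfloor$, has a $(t,1)$-resistant $3$-ranking in which every $s$-set contains a $1$-dead set.
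\end{lemma}

\begin{proof}
Take the $3$-graph above with $\ell=d+3$, choosing $a$ so that every $t$-set contains an $\ell$-clique. Give rank $1$ to the $\ell$-cliques and rank $0$ to all other $\ell$-sets. An $\ell$-clique is $0$-dead. An independent $\ell$-set is $1$-dead, since it shares at most two vertices with any clique. By Ramsey's theorem, every set of $s=R_3(K^{(3)}_{\ell+1})$ vertices contains an independent $\ell$-set. For $t\ge s$, every $t$-set therefore contains dead sets of both parities.
\end{proof}

We now describe the shapes used in stepping up. Order $\{0,1\}^M$ lexicographically, and let $\delta(x,y)\in[M]$ be the first coordinate at which distinct strings $x,y$ differ. A \emph{cell} is the set of all strings with a given prefix. A set $Y$ of at least two strings \emph{splits} as $Y^0\cup Y^1$ according to the first coordinate on which it is not constant. Every element of $Y^0$ precedes every element of $Y^1$. A nonempty set $Y$ is
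\begin{itemize}
\item a \emph{left comb} if $|Y|=1$, or $|Y^0|=1$ and $Y^1$ is a left comb;
\item a \emph{left double comb} if $|Y|\le2$, or $|Y^0|=2$ and $Y^1$ is a left double comb;
\item a \emph{full tree of height $h$} if $h=0$ and $|Y|=1$, or both $Y^0$ and $Y^1$ are full trees of height $h-1$.
\end{itemize}
Right combs and right double combs are defined by exchanging $0$ and $1$.

If $Y=\{y_1<\dots<y_p\}$ is a left comb, then $\delta(y_i,y_j)=\delta(y_i,y_p)$ for all $i<j$, and this number increases strictly with $i$. We call $y_p$ the \emph{tip} and put $\Lambda(Y)=\{\delta(y_i,y_p):i<p\}$. Right combs are treated symmetrically, the tip being the least element. A nonempty subset $X$ of a comb $Y$ is a comb of the same side, and $\Lambda(X)\subseteq\Lambda(Y)$. Every subset of $\Lambda(Y)$ arises in this way.

\begin{lemma}\label{lem:shapes}
\begin{itemize}
\item[\textup{(a)}] Two combs of opposite sides share at most two elements. A comb and a double comb of opposite sides share at most three, and two double combs of opposite sides share at most four.
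\item[\textup{(b)}] If a left double comb $B$ contains a left comb $\{x_1<x_2<x_3<x_4\}$, then some $y\in B\setminus\{x_2\}$ satisfies $x_1<y<x_3$ and $\delta(y,x_2)>\delta(x_2,x_3)$.
\item[\textup{(c)}] A full tree of height $h$ contains combs and double combs of both sides and of every size up to $h+1$.
\item[\textup{(d)}] Let $p,h\ge1$. If $Y$ contains no comb of size $p+1$ and no full tree of height $h$, then $|Y|\le(2p-1)^{h-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction on the definitions, a set $X$ with $|X|\ge2$ has $|X^0|=1$ if it lies in a left comb, and $|X^0|\le2$ if it lies in a left double comb. The right shapes bound $|X^1|$ in the same way.

(b) The definition divides $B$ into consecutive blocks. All but possibly the last have size two, and the last has size at most two. Since $x_3$ and $x_4$ follow $x_2$, the block containing $x_2$ is not the last. Call it $\{x_2,y\}$. Then $\delta(y,x_2)>\delta(z,x_2)$ for every $z\in B$ outside this block. As $\delta(x_1,x_2)<\delta(x_3,x_2)=\delta(x_4,x_2)$, the string $y$ is neither $x_1$ nor $x_3$. It is next to $x_2$ in the order on $B$, so it is as required.

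(c) For a left shape, take one or two elements of $Y^0$ and apply induction to $Y^1$. Right shapes are symmetric.

(d) Split $Y$ repeatedly until only singletons remain, obtaining a binary tree. A root-to-leaf path with $2p-1$ steps would take $p$ steps in the same direction. Its leaf, together with one string from the discarded part at each of those steps, would form a comb of size $p+1$. So all these paths have at most $2p-2$ steps.

It now suffices to show that if all paths have at most $q$ steps and $Y$ contains no full tree of height $h$, then $|Y|\le(q+1)^{h-1}$. This is clear if $|Y|\le1$. Otherwise $q\ge1$, $h\ge2$, and one of $Y^0,Y^1$ contains no full tree of height $h-1$. Induction gives $|Y|\le q^{h-1}+q^{h-2}\le(q+1)^{h-1}$.
\end{proof}

\begin{lemma}[Stepping up]\label{lem:step}
Let $r\ge4$, $\ell=d+r$, $m\ge\ell$ and $D\ge1$. Let $\rho$ be an $(m,D)$-resistant $(r-1)$-ranking of $[M]$. If $r=4$, assume also that every $s$-subset of $[M]$ contains a $1$-dead set. If $r\ge5$, put $s=0$. Set
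\[
h=\max\{\ell,s\},\qquad b=(4m)^h,\qquad m'=(m+\ell)b,\qquad D'=hD+1.
\]
Then $\{0,1\}^M$ has an $(m',D')$-resistant $r$-ranking.
\end{lemma}

\begin{proof}
Choose an even integer $q>2+\max\rho$. For an $\ell$-set $B$ of strings, define
\[
\rho'(B)=
\begin{cases}
q+1&\text{if $B$ is a right double comb},\\
q&\text{if $B$ is a left double comb and $r\ge5$},\\
\rho(\Lambda(B))+2&\text{if $B$ is a left or right comb},\\
0&\text{otherwise}.
\end{cases}
\]
Since $\ell\ge5$, the four shapes are mutually exclusive by Lemma~\ref{lem:shapes}(a) and their definitions.

We first check that every full tree of height $h$ contains dead sets of both parities, using parts (a) and (c) of Lemma~\ref{lem:shapes}.
\begin{itemize}
\item A right double comb of size $\ell$ is $0$-dead, because its rank is odd and is the largest possible.
\item If $r\ge5$, a left double comb of size $\ell$ is $1$-dead. Indeed, only right double combs have odd rank at least $q$, and they meet it in at most four elements.
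\item If $r=4$, the tree contains a left comb of size $s+1$, and hence a left comb $A$ of size $\ell$ for which $\Lambda(A)$ is $1$-dead under $\rho$. Suppose that $|A\cap B|\ge4$ and that $\rho'(B)\ge\rho'(A)$ is odd. Then $B$ must be a left comb. But $\Lambda(B)$ then shares at least three elements with $\Lambda(A)$ and has odd rank at least $\rho(\Lambda(A))$, which is impossible. So $A$ is $1$-dead.
\end{itemize}

Suppose now that $S_0,\dots,S_{D'}$ is an $(m',D')$-cascade of parity $\varepsilon$ for $\rho'$. By the above,
\begin{equation}\label{eq:notree}
S_{hD}\text{ contains no full tree of height }h.
\end{equation}

\begin{claim}
If $i+D\le hD$ and a cell $U$ contains at least $b$ elements of $S_i$, then $U$ contains two disjoint cells, each with at least $b$ elements of $S_{i+D}$.
\end{claim}

By \eqref{eq:notree} and Lemma~\ref{lem:shapes}(d), the set $U\cap S_i$ contains a comb $Y$ of size $2m+1$. We treat the case of a left comb. The argument uses only the ranks of combs and the fact that every set of positive rank is a comb or a double comb, so its mirror image handles a right comb.

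Let $w$ be the tip of $Y$, and consider the pairwise disjoint cells $U_\lambda=\{x:\delta(x,w)=\lambda\}$ for $\lambda\in[M]$. Divide $\Lambda(Y)$ into its $m$ smallest and its $m$ largest elements. Fix one of these halves, and let $J$ be the set of coordinates $\lambda$ in the interval spanned by that half for which $w_\lambda=1$. Then $J$ contains the chosen half, and $U_\lambda\subseteq U$ for $\lambda\in J$. The two choices of $J$ are disjoint. It is therefore enough to find $\lambda\in J$ with $|U_\lambda\cap S_{i+D}|\ge b$.

Assume that there is no such $\lambda$, and put
\[
L_j=\{\lambda\in J:U_\lambda\cap S_{i+j}\ne\varnothing\}\qquad(0\le j\le D).
\]
These sets are nested and $|L_0|\ge m$. We show that they form an $(m,D)$-cascade of parity $\varepsilon$ for $\rho$, contrary to hypothesis.

Let $j<D$, let $A_0\in\binom{L_j}{\ell-1}$, and let $F_0\subseteq[M]\setminus A_0$ have size at most $m$. Choose one element of $S_{i+j}$ from each $U_\lambda$ with $\lambda\in A_0$. Together with $w$, they form a left comb $A\subseteq S_{i+j}$ with tip $w$ and $\Lambda(A)=A_0$. Put
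\[
F=(S_{i+D}\setminus A)\cap\bigcup_{\lambda\in(A_0\cup F_0)\cap J}U_\lambda .
\]
Our assumption gives $|F|\le(m+\ell)b=m'$. The cascade for $\rho'$ therefore supplies an $\ell$-set $B$ and a set $X=\{x_1<\dots<x_r\}\subseteq A\cap B$ satisfying (C1) and (C2). Since $\rho'(B)\ge\rho'(A)>0$ and $r\ge4$, Lemma~\ref{lem:shapes}(a) shows that $B$ is a left comb or a left double comb.

Suppose that $B$ is a left double comb, and take $y$ from Lemma~\ref{lem:shapes}(b). As $\delta(y,x_2)>\delta(x_2,x_3)=\delta(x_2,w)$, the strings $y$ and $x_2$ lie in the same cell $U_\lambda$, where $\lambda\in A_0$. The only element of $A$ in this cell is $x_2$, so $y\notin A$. By (C2) we have $y\in S_{i+j+1}\setminus F$, and this contradicts the definition of $F$.

Hence $B$ is a left comb. Put $B_0=\Lambda(B)$ and $X_0=\Lambda(X)$. Then $X_0$ is an $(r-1)$-subset of $A_0\cap B_0$, and (C1) for $A,B$ gives (C1) for $A_0,B_0$. To check (C2), take $\lambda\in B_0$ with $\min X_0\le\lambda\le\max X_0$. Since $B$ is a left comb containing $X$, there is $y\in B$ with $x_1\le y\le x_{r-1}$ and $\delta(y,x_r)=\lambda$. The strings $x_r$ and $w$ agree in their first $\max X_0$ coordinates. Thus $y\in U_\lambda$ and $w_\lambda=1$, so $\lambda\in J$. By (C2) for $\rho'$, we have $y\in S_{i+j+1}\setminus F$, whence $\lambda\in L_{j+1}$. Finally, if $\lambda\in F_0$, then $\lambda\notin A_0$, so $y\notin A$ and $y\in F$, a contradiction. Thus $\lambda\in L_{j+1}\setminus F_0$, and the claim is proved.

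\medskip
Two full trees of equal height lying in disjoint cells together form a full tree of height one more. The claim and induction on $j$ therefore give the following. If $i+jD\le hD$ and a cell contains at least $b$ elements of $S_i$, then it contains a full tree of height $j$ inside $S_{i+jD}$. Taking the cell $\{0,1\}^M$ with $i=0$ and $j=h$ contradicts \eqref{eq:notree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=k-\ell$ and let $t$ be large. Start with Lemma~\ref{lem:base} and apply Lemma~\ref{lem:step} $r-3$ times, each time identifying the ordered set $\{0,1\}^M$ with $[2^M]$. Each application increases $m$ polynomially and $D$ by a bounded factor. We obtain an $(m,D)$-resistant $r$-ranking of a set of size
\[
\twr_{r-2}(\lfloor2^{at}\rfloor)\ge\twr_{r-1}(at/2),
\]
where $m=t^{O(1)}$ and $D$ depends only on $k$ and $\ell$. Lemma~\ref{lem:transfer} and \eqref{eq:size} give a constant $C=C(k,\ell)$ and a relaxed $\ell$-tree $\mathcal H$ of depth at most $D$ with
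\[
|V(\mathcal H)|\le t^C\qquad\text{and}\qquad\widehat R_k(\mathcal H)\ge\twr_{r-1}(at/2)/k.
\]
Given a large $n$, take $t=\lfloor n^{1/C}\rfloor$ and add isolated vertices to $\mathcal H$ until it has $n$ vertices. This does not decrease the size-Ramsey number, so the theorem holds with $c=1/(2C)$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Again let $d=k-\ell$, so that $k=2d+r$. We use the standard step in the argument of Erd\H os and Rado~\cite{ER}. For $p,M\ge2$, every red-blue coloring of the $p$-subsets of an ordered set of size $2^{M^p}$ has an $M$-element subset on which the color of a $p$-set is determined by its $p-1$ smallest elements. Applying this $r-1$ times gives the following.

\begin{lemma}\label{lem:ER}
Let $M>k$. Every red-blue coloring of the $k$-subsets of a set of size $\twr_r(M^{k+1})$ has an ordered $M$-element subset on which the color of a $k$-set is determined by its $2d+1$ smallest elements.
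\end{lemma}

\begin{proof}
It suffices to start with $M_{r-1}$ vertices, where $M_0=M$ and $M_{j+1}=2^{M_j^k}$. Since $M_j\ge k+1$, we have $M_{j+1}^{k+1}\le2^{M_j^{k+1}}$. Hence $M_{r-1}\le\twr_r(M^{k+1})$.
\end{proof}

The next lemma is a special case of the deletion lemma of Ji and Ma~\cite{JM}, except that it allows an arbitrary family of $d$-sets. The proof is the same.

\begin{lemma}\label{lem:cover}
Let $h$ be a positive integer and $\mathcal I$ a finite family of $d$-sets. Color each unordered pair of disjoint members of $\mathcal I$ red or blue. Then there are a color $c$ and a set $X$ with $|X|\le2d(d+1)h$ such that the following holds. For every $P\in\mathcal I$ disjoint from $X$ and every set $F$ with $|F|<h$, some $Z\in\mathcal I$ disjoint from $P\cup F$ is joined to $P$ in color $c$.
\end{lemma}

\begin{proof}
Call $P\in\mathcal I$ \emph{$c$-bad} if, for some $F$ with $|F|<h$, no such $Z$ exists. Suppose that the red-bad sets and the blue-bad sets each contain a matching of size $2(d+1)h$. Any $2h$ sets of the first matching meet at most $2dh$ sets of the second. So we can find $2h$ red-bad and $2h$ blue-bad sets, all pairwise disjoint. Each of these red-bad sets is joined in red to fewer than $h$ of the blue-bad ones, and the same holds with the colors exchanged. This accounts for fewer than $4h^2$ of the $4h^2$ pairs, a contradiction. Hence, for some $c$, a maximal matching of $c$-bad sets has fewer than $2(d+1)h$ members. Let $X$ be its union.
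\end{proof}

Put $\Delta=16d(d+1)$.

\begin{lemma}\label{lem:nested}
Let $\chi$ be a red-blue coloring of $\binom{[M]}{2d+1}$, and let $h_1,\dots,h_L$ be positive integers with $h_{i+1}\ge2h_i$. There are sets $[M]=U_0\supseteq\dots\supseteq U_L$, graphs $G_i$ on $U_i$ with $G_0$ edgeless, and colors $c_1,\dots,c_L$ such that, for $1\le i\le L$:
\begin{itemize}
\item[\textup{(a)}] $|U_i|\ge M/4^i$, the graph $G_i$ contains $G_{i-1}[U_i]$, and its maximum degree is at most $\Delta h_i$;
\item[\textup{(b)}] for every independent $(d+1)$-set $P$ of $G_i$ and every set $F$ with $|F|<h_i$, there is an independent $d$-set $Z$ of $G_{i-1}$, disjoint from $P\cup F$, with $\max Z<\max P$ and $\chi(P\cup Z)=c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $U_{i-1}$ and $G_{i-1}$ have been chosen. For $y\in U_{i-1}$, let $\mathcal I_y$ be the family of independent $d$-sets of $G_{i-1}$ whose elements are all smaller than $y$. Join disjoint $P',Z\in\mathcal I_y$ in the color $\chi(P'\cup Z\cup\{y\})$. Lemma~\ref{lem:cover} with $h=h_i$ gives a color $c(y)$ and a set $X(y)$ of at most $\Delta h_i/8$ elements, which we may take to be smaller than $y$.

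Choose $c_i$ so that $U'=\{y:c(y)=c_i\}$ contains at least half of $U_{i-1}$. Let $\Gamma$ be the graph on $U'$ that joins each $y$ to all of $X(y)\cap U'$. Its average degree is at most $\Delta h_i/4$. So the set $U_i$ of its vertices of degree at most $\Delta h_i/2$ contains at least half of $U'$. Put $G_i=(G_{i-1}\cup\Gamma)[U_i]$. Since $G_{i-1}$ has maximum degree at most $\Delta h_i/2$, property (a) holds.

For (b), let $y=\max P$. Then $P\setminus\{y\}$ belongs to $\mathcal I_y$ and avoids $X(y)$, so Lemma~\ref{lem:cover} provides $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\mathcal T$ has an edge. Fix layers $E_1,\dots,E_D$. Write each $e\in E_j$ as $A_e\cup Z_e$, where $|A_e|=\ell$ and $Z_e$ consists of $d$ vertices lying in no other edge of $E_1\cup\dots\cup E_j$. The sets $Z_e$ are pairwise disjoint, so there are at most $n$ edges. Call $e$ a \emph{child} of $f$ if $A_e$ meets $Z_f$. In that case $e$ lies in a later layer than $f$. Each edge is a child of at most $\ell$ edges.

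\emph{Choosing thresholds.} Let $K=2\ell\Delta$. Working backwards through the layers, let $p(f)$ be the least positive integer such that
\begin{equation}\label{eq:weight}
\sum_{e\text{ child of }f}K^{p(e)}\le K^{p(f)-1}.
\end{equation}
By minimality, $K^{p(f)}\le K+K^2\sum_e K^{p(e)}$, where the sum is over the children of $f$. Let $\Omega_j$ be the sum of $K^{p(f)}$ over $f\in E_j\cup\dots\cup E_D$, with $\Omega_{D+1}=0$. Then $\Omega_j\le nK+(1+\ell K^2)\Omega_{j+1}$, and so
\[
\Omega_j+n\le2\ell K^2(\Omega_{j+1}+n).
\]
Hence $\Omega_1\le n(2\ell K^2)^D$, and $p:=\max_fp(f)=O(D+\log n)$. Put
\[
L=2p,\qquad h_i=nK^i,\qquad M=4^LnKh_L=(2^Dn)^{O(1)}.
\]

Consider a red-blue coloring of the complete $k$-graph on $\twr_r(M^{k+1})$ vertices. By Lemma~\ref{lem:ER}, we may pass to an ordered subset $[M]$ on which the color of a $k$-set is the value of some coloring $\chi$ on its $2d+1$ smallest elements. Apply Lemma~\ref{lem:nested} to $\chi$. Some color $c$ equals $c_i$ for $p$ indices $i_1<\dots<i_p$. Set $i(e)=i_{p(e)}$. If $e$ is a child of $f$, then $i(f)-i(e)\ge p(f)-p(e)\ge1$. So \eqref{eq:weight} gives
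\begin{equation}\label{eq:children}
\sum_{e\text{ child of }f}h_{i(e)}\le h_{i(f)}/K.
\end{equation}

\emph{Embedding.} We build an injection $\varphi:V(\mathcal T)\to[M]$ in steps. Throughout, for every edge $e$, the image of the embedded part of $A_e$ will be an independent subset of $U_{i(e)}$ in $G_{i(e)}$. Let $N(e)$ denote the current neighborhood of this image in $G_{i(e)}$. Then $|N(e)|\le\ell\Delta h_{i(e)}=Kh_{i(e)}/2$.

First embed the vertices lying in no $Z_e$, one at a time, into $U_L$, avoiding the used vertices and all the sets $N(e)$. Fewer than $n+nKh_L/2\le|U_L|$ vertices are excluded each time, so this is possible, and it maintains the condition above.

Next take the edges $f$ in order of layers. When $f$ is reached, all of $A_f$ has been embedded. Let $F$ consist of the used vertices together with the sets $N(e)$ for the children $e$ of $f$. By \eqref{eq:children},
\[
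|F|<n+h_{i(f)}/2\le h_{i(f)}.
\]
Let $P$ be the set of the $d+1$ smallest elements of $\varphi(A_f)$. Take $Z$ from Lemma~\ref{lem:nested}(b) with $i=i(f)$, and map $Z_f$ bijectively onto $Z$. The $2d+1$ smallest elements of $\varphi(f)$ are those of $P\cup Z$, so $\varphi(f)$ has color $c$.

Only the children $e$ of $f$ have new vertices of $A_e$ embedded in this step. For such $e$ we have $i(e)\le i(f)-1$, so by Lemma~\ref{lem:nested}(a) the set $Z$ lies in $U_{i(e)}$ and is independent in $G_{i(e)}$. It also avoids $N(e)$. The condition is therefore preserved.

This gives a copy of $\mathcal T$ in color $c$, so $R_k(\mathcal T)\le\twr_r(M^{k+1})$. The bound on $\widehat R_k(\mathcal T)$ follows from \eqref{eq:size} after enlarging $C$. The last assertion follows because the depth is at most $n$.
\end{proof}

\section{Concluding remarks}

We have not determined the exact tower height. For $r\ge3$ and logarithmic depth, it is $r-1$ or $r$. These are also the heights of the classical lower and upper bounds for the two-color Ramsey number of the complete $r$-graph~\cite{EHR,ER}. For arbitrary depth our upper bound has one more exponential, which comes from passing to a constant fraction of the vertices at each stage of Lemma~\ref{lem:nested}.

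The same loss prevents us from settling Fox's question in full when $k=2\ell-1$. Theorem~\ref{thm:upper} does show that the depth of any family of counterexamples cannot be $O(\log n)$.

For $r\in\{2,3\}$ we do not improve the lower bound of Theorem~\ref{thm:JM}. Finally, in the examples of Ji and Ma any two edges share at most $r-1$ vertices, whereas ours have many edges through each of certain $\ell$-sets. It would be interesting to know whether Theorem~\ref{thm:lower} holds under their restriction, or even for linear hypergraphs.

\end{document}
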